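\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\DTr}{DTr}
\newcommand{\MF}{\mathrm{MF}_S^d(f)}
\newcommand{\MCM}{\mathrm{MCM}}
\newcommand{\sMCM}{\underline{\mathrm{MCM}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
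\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\mc}{\mathcal}
\renewcommand{\phi}{\varphi}

\title{Branched covers and matrix factorizations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(S,\n)$ be a regular local ring of residue characteristic $p\ge 0$ and let $0\ne f\in\n^2$. Leuschke and Tribone proved that $f$ has finitely many indecomposable matrix factorizations with $d$ factors exactly when $f+z^d$ defines a ring of finite Cohen-Macaulay type, assuming that $S$ is complete with algebraically closed residue field and that $p\nmid d$. We remove all of these hypotheses by passing to the generic cover $f+tz^d$, where $t$ is an indeterminate. We also show that the original statement is true over every regular local ring unless $p=2$ and $d$ is even, or $p=d=3$, and that it fails in each of these cases. Finally, we characterize finiteness by the inequality $1/h+1/d>1/2$, where $h$ is the Coxeter number of $S/(f)$. For $d\ge3$ this gives a list of normal forms whenever the residue field is perfect or $p\neq2$.
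\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(S,\n,\kk)$ is a regular local ring, $p\ge0$ is the characteristic of $\kk$, and $d\ge2$ is an integer. We take $0\neq f\in\n^2$ and put $R=S/(f)$. The ring $S$ need not be complete or excellent, and it need not contain a field. Our purpose is to compare, in this generality, the matrix factorizations of $f$ with the maximal Cohen-Macaulay (MCM) modules over the \textit{$d$-fold branched cover} $R^\sharp=S[[z]]/(f+z^d)$.

\begin{defi}
The category $\MF$ of \textit{$d$-fold matrix factorizations} has as objects the tuples $(\phi_1,\dots,\phi_d)$ of maps $\phi_i\colon F_{i+1}\to F_i$, $i\in\Z/d$, where the $F_i$ are free $S$-modules of one finite rank and $\phi_1\cdots\phi_d=f\cdot1$. An additive category has \textit{finite type} if its indecomposable objects fall into finitely many isomorphism classes. If $\MF$ has finite type, then $f$ has \textit{finite $d$-MF type}. If $\MCM(A)$ has finite type, then the local ring $A$ has \textit{finite CM type}.
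\end{defi}

The starting point is the following theorem of Leuschke and Tribone. The case $d=2$ is due to Kn\"orrer \cite{Kn}.

\begin{thm}[{\cite[Theorem A]{LT}}]\label{thm:LT}
Suppose that $S$ is complete, $\kk$ is algebraically closed, and $p\nmid d$. Then finite $d$-MF type for $f$ is equivalent to finite CM type for $R^\sharp$.
\end{thm}

Its proof averages over the automorphisms $z\mapsto\omega z$, $\omega^d=1$, which cannot be done when $p\mid d$. The statement can fail as well: in characteristic two, the double cover of $y^2$ is the non-reduced curve $(y+z)^2$. The remedy is to make the cover generic.

\begin{defi}
Let $S(t)=S[t]_{\n S[t]}$, a regular local ring with residue field $\kk(t)$. The \textit{generic $d$-fold branched cover} of $R$ is the local hypersurface ring
\[R^\natural=S(t)[z]/(f+tz^d).\]
\end{defi}

Our main result, proved in Section \ref{sec:generic}, needs no further hypothesis on $S$, $\kk$ or $d$.

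\begin{thmx}\label{A}
The element $f$ has finite $d$-MF type if and only if $R^\natural$ has finite CM type.
\end{thmx}

For $d=2$ this is a form of Kn\"orrer's theorem that includes residue characteristic two: $R$ has finite CM type if and only if $S(t)[z]/(f+tz^2)$ does. In Section \ref{sec:ordinary} we return to $R^\sharp$ and find all pairs $(p,d)$ for which Theorem \ref{thm:LT} is true.

\begin{thmx}\label{B}
If $R^\sharp$ has finite CM type, then $f$ has finite $d$-MF type. The converse holds for all $S$ and $f$, unless $p=2$ and $d$ is even, or $p=d=3$. For each of these excluded pairs $(p,d)$, the converse has a counterexample with $S=\overline{\mathbb F}_p[[y]]$.
\end{thmx}

The proof of Theorem \ref{B} uses a numerical criterion. When $R$ has finite CM type, the stable Auslander-Reiten quiver of its completion is of Dynkin type, and we write $h(f)$ for its Coxeter number (Definition \ref{def:h}). Otherwise we put $h(f)=\infty$. Section \ref{sec:coxeter} is devoted to the following.

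\begin{thmx}\label{C}
The element $f$ has finite $d$-MF type if and only if $\dfrac1{h(f)}+\dfrac1d>\dfrac12$.
\end{thmx}

In Section \ref{sec:forms} we turn this into a list. Elements of type $A_{m-1}$ in a regular local ring are described in Definition \ref{def:A}. In a power series ring over an algebraically closed field with $p\ne2$, they are the elements $y^m+x_2^2+\dots+x_r^2$, up to a unit and a change of variables.

\begin{thmx}\label{D}
Assume that $\kk$ is perfect or $p\ne2$, and let $d\ge3$. Then $f$ has finite $d$-MF type in exactly the following cases:
\begin{enumerate}[label=(\roman*)]
\item $f$ is of type $A_1$ and $d$ is arbitrary;
\item $f$ is of type $A_2$ and $d\le5$;
\item $f$ is of type $A_3$ or $A_4$ and $d=3$.
\end{enumerate}
\end{thmx}

For power series over an algebraically closed field of characteristic zero, this is \cite[Theorem B]{LT}. Over imperfect residue fields of characteristic two, Theorems \ref{A}--\ref{C} apply, but we do not give normal forms.

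Later work on $d$-fold factorizations has related them to monomorphism categories \cite{SZ,FS} and to root stacks \cite{LS}. The graded ring used in Section \ref{sec:generic} is a presentation of the root stack of \cite{LS}. Our passage from graded to ungraded modules is in the spirit of Gabriel \cite{Ga} and Auslander-Reiten \cite{AR}. Lemma \ref{lem:Phi} adapts a theorem of Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP}. When $\dim S=1$, Theorem \ref{C} concerns the chain categories studied by Plahotnik and Simson; see \cite{Si,Kv}. The analogue of its case $d=3$ for self-injective algebras over an algebraically closed field is treated in \cite{HM}. For normal forms when $d=2$, see \cite{BGS,Kn,GK} and, in mixed characteristic, \cite{Sv}.

\subsection*{Notation}
We write $\add M$ for the summands of finite sums of copies of $M$, and $T$ for the shift $(\phi_1,\dots,\phi_d)\mapsto(\phi_2,\dots,\phi_d,\phi_1)$. For a Gorenstein local ring $A$, the stable category $\sMCM(A)$ is triangulated, with suspension $\Sigma$. We identify it with the singularity category \cite{Bu}, so that every finitely generated $A$-module defines an object of it. For a hypersurface, $\Sigma^2\cong1$ \cite{Ei}.

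\section{Finite matrix factorization type and the generic cover}\label{sec:generic}

Each of the categories $\MCM(A)$ and $\MF$ has finite type if and only if it equals $\add M$ for some $M$. Indeed, every object is a finite sum of indecomposables. Conversely, $\add M$ is equivalent to the category of finitely generated projective modules over the semilocal ring $\End(M)$, and this category has finite type by \cite{FuS}.

The next lemma replaces the averaging argument.

\begin{lem}\label{lem:transfer}
Let $\mc C=\add M$ be a triangulated category such that $\Gamma=\End(M)$ is noetherian, and put $J=\rad\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item The ring $\Gamma$ is self-injective and artinian. If $H$ is a contravariant cohomological functor on $\mc C$, then $H(M)$ is a flat right $\Gamma$-module.
\item Let $A$ be a complete Gorenstein local ring, and let $F\colon\mc C\to\sMCM(A)$ be a triangle functor whose essential image contains the residue field of $A$. Put $\Gamma'=\underline{\End}_A(FM)$. If $\Gamma'J=\rad\Gamma'$, then $\sMCM(A)=\add FM$.
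\end{enumerate}
\end{lem}

\begin{proof}
(i) A finitely generated left $\Gamma$-module is the cokernel of $\Hom(u,M)$ for some $u\colon X^0\to X^1$ in $\mc C$. Complete $u$ to a triangle and rotate, obtaining a sequence $X^0\to X^1\to X^2\to\cdots$. Then $\Hom(X^\bullet,M)$ is a projective resolution of the module. The functors $H(M)\otimes_\Gamma-$ and $\Hom_\Gamma(-,\Gamma)$ turn it into $H(X^\bullet)$ and $\Hom(M,X^\bullet)$, both exact in positive degrees. So $H(M)$ is flat and $\Gamma$ is self-injective. A noetherian self-injective ring is artinian.

(ii) Let $W\in\sMCM(A)$ and $N=\underline{\Hom}_A(FM,W)$. By (i), both $N$ and $\Gamma'$ are flat right $\Gamma$-modules. Therefore
\[\Tor_1^{\Gamma'}(N,\Gamma'/\rad\Gamma')=\Tor_1^{\Gamma'}(N,\Gamma'\otimes_\Gamma\Gamma/J)\cong\Tor_1^\Gamma(N,\Gamma/J)=0.\]
Since $\Gamma'$ is noetherian and semiperfect, the finitely generated $\Gamma'$-module $N$ is projective. Idempotents split in $\sMCM(A)$, so there is a morphism $X\to W$, with $X\in\add FM$, which $\underline{\Hom}_A(FM,-)$ makes invertible. Let $W'$ be its cone. As $\add FM$ is closed under $\Sigma^{\pm1}$, we have $\underline{\Hom}_A(FY,W')=0$ for every $Y\in\mc C$. In particular $\Ext^i_A(A/\m_A,W')=0$ for $i\gg0$. Thus the MCM module $W'$ has finite injective dimension and is free. Hence $W\cong X$ in $\sMCM(A)$.
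\end{proof}

Both covers of $R$ come from the graded Gorenstein ring
\[G=S[t,t^{-1},z]/(f+tz^d),\qquad \deg z=1,\quad\deg t=-d.\]
Each $G_i$ is free of rank one over $G_0=S$, and $\m_G=(\n,z)$ is the only maximal homogeneous ideal. We have $R^\natural=G_{\m_G}$. If $S$ is complete, then $R^\sharp=G/(t-1)$.

Let $X$ be a finitely generated graded $G$-module whose components are free over $S$. Put $F_i=X_{d-i}$ for $1\le i\le d$. Then $(z,\dots,z,-tz)$ is a $d$-fold factorization of $f$. Since $t$ identifies $X_{i+d}$ with $X_i$, this is an equivalence between such graded modules and $\MF$, and we use it as an identification. Up to isomorphism, the degree shifts are the powers of $T$. The category $\MF$ is Frobenius \cite[Theorem 2.15]{Tr}. Its projective objects are the graded free modules, that is, the sums of the \textit{trivial} factorizations $T^i(f,1,\dots,1)$.

\begin{prop}\label{prop:transfer}
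Let $B\to A$ be one of the following homomorphisms:
\begin{enumerate}[label=(\alph*)]
\item a flat local map of Gorenstein local rings with $\m_BA=\m_A$;
\item the map $G\to\widehat{R^\natural}$;
\item the map $G\to R^\sharp$, when $S$ is complete.
\end{enumerate}
Let $\mc E$ be $\MCM(B)$ in case (a) and $\MF$ otherwise.
\begin{enumerate}[label=(\roman*)]
\item If $A$ has finite CM type, then $\mc E$ has finite type.
\item Suppose that $A$ is complete and $\mc E=\add M$. Let $\Gamma$ be the endomorphism ring of $M$ in the stable category of $\mc E$, and let $J=\rad\Gamma$. Put $\Gamma'=\underline{\End}_B(M)\otimes_BA$, where endomorphisms of all degrees are allowed. If $\Gamma'J=\rad\Gamma'$, then $\sMCM(A)=\add(M\otimes_BA)$.
\end{enumerate}
\end{prop}

\begin{proof}
In cases (b) and (c), all $B$-modules in this proof are graded. The functor $F=-\otimes_BA$ is exact on finitely generated modules and kills no non-zero one. In case (b), this holds because a proper homogeneous ideal lies in $\m_G$. In case (c), it holds because $FX\cong X_0\oplus\dots\oplus X_{d-1}$ over $S$. Using free presentations, we see that $F$ commutes with $\Hom_B$ and $\underline{\Hom}_B$. It takes $\mc E$ into $\MCM(A)$, projective objects to free modules, and $B/\m_B$ to the residue field of $A$. A high syzygy of $B/\m_B$ lies in $\mc E$, so (ii) follows from Lemma \ref{lem:transfer}.

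For (i), only finitely many indecomposables occur as summands of the modules $FX$. So there is $Y\in\mc E$ with $FX\in\add FY$ for all $X\in\mc E$. The composition map
\[\Hom_B(Y,X)\otimes_B\Hom_B(X,Y)\longrightarrow\End_B(X)\]
becomes surjective after applying $F$, so it is surjective. In case (a) this gives $X\in\add Y$. In the graded cases, taking components of degree zero gives $X\in\add\bigoplus_{i=0}^{d-1}T^iY$.
\end{proof}

Case (a) gives the following statement. For earlier ascent and descent theorems of this kind, see \cite[Chapter 10]{LW} and \cite{DKLO}.

\begin{cor}\label{cor:CMchange}
Let $B\to A$ be as in (a), with separable residue field extension. Then $B$ has finite CM type if and only if $A$ does. In particular this applies to $B\to\widehat B$.
\end{cor}

\begin{proof}
By considering $B\to\widehat A$ and $A\to\widehat A$, we may assume that $A$ is complete. It remains to check the hypothesis of Proposition \ref{prop:transfer}(ii). The ideal $\Gamma'J=J\otimes_BA$ is nilpotent. The quotient by it is $\Gamma/J\otimes_{B/\m_B}A/\m_A$, which is semisimple by separability.
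\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Corollary \ref{cor:CMchange} we may replace $R^\natural$ by its completion $A$. If $A$ has finite CM type, apply Proposition \ref{prop:transfer}(i).

Conversely, let $\MF=\add M$. Replacing $M$ by the sum of its $d$ shifts, we may assume that $M\cong M(1)$. The graded ring $\underline{\End}_G(M)$ has degree zero part $\Gamma$ and contains a unit $\xi$ of degree one. It is therefore a skew Laurent ring $\Gamma[\xi^{\pm1};\sigma]$. The ideal $J$ is nilpotent and $\sigma$-stable, so $\Gamma'J$ is a nilpotent two-sided ideal of $\Gamma'$. Put
\begin{equation}\label{eq:Lambda}
\Lambda=(\Gamma/J)[\xi^{\pm1};\sigma].
\end{equation}
Since $\n\Gamma\subseteq J$, this is a finitely generated graded module, hence a free module, over the central subring $\kk[t^{\pm1}]$. Moreover $A/\n A=G/\n G\otimes_{\kk[t^{\pm1}]}\kk(t)$, so
\[\Gamma'/\Gamma'J\cong\Lambda\otimes_{\kk[t^{\pm1}]}\kk(t).\]

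The leading coefficients of the elements of a nilpotent ideal of $\Lambda$ form, together with $0$, a $\sigma$-stable nilpotent ideal of $\Gamma/J$. Hence $\Lambda$ has no non-zero nilpotent ideal. Clearing denominators, the same is true of the finite-dimensional $\kk(t)$-algebra $\Gamma'/\Gamma'J$, which is thus semisimple. So $\Gamma'J=\rad\Gamma'$, and Proposition \ref{prop:transfer}(ii) applies.
\end{proof}

\begin{cor}\label{cor:MFchange}
Let $S\to S'$ be a flat local map of regular local rings such that $\n S'$ is the maximal ideal and the residue field extension is separable. Then $f$ has finite $d$-MF type over $S$ if and only if it has finite $d$-MF type over $S'$.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:CMchange} to the induced map of generic covers, and use Theorem \ref{A}.
\end{proof}

We record one source of rings of infinite CM type.

\begin{lem}\label{lem:BGS}
Let $S'$ be a regular local ring with infinite residue field and regular system of parameters $u,v,x_1,\dots,x_s$, where $s\ge0$. If $0\ne g\in(x_1,\dots,x_s,v^3)^2+(u^3)$, then $S'/(g)$ has infinite CM type.
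\end{lem}

\begin{proof}
If $S'/(g)$ has finite CM type, then only finitely many ideals $I$ satisfy $g\in I^2$; see \cite{BGS} or \cite[Theorem 9.2]{LW}. But $g$ lies in the square of $(x_1,\dots,x_s,u-\lambda v^2,v^3)$ for every $\lambda\in S'$, and this ideal determines the residue class of $\lambda$.
\end{proof}

\section{The Coxeter number of a hypersurface}\label{sec:coxeter}

In this section $S$ is complete, so that all categories considered are Krull-Schmidt.

Let $\mc C$ be the stable category of $\MF$, and assume that it has finite type. For $d=2$ it is $\sMCM(R)$. By Lemma \ref{lem:transfer}, $\mc C$ is the category of finitely generated projective modules over a self-injective Artin algebra $\Gamma$. Write $J$ for the radical of $\mc C$ and of $\Gamma$. Let $P_X=\Hom(-,X)$, let $L_X$ be its top, and let $\ell(X)$ be its length.

The Nakayama functor is an autoequivalence $\nu$ of $\mc C$, and we put $\tau=\Sigma^{-1}\nu$. For indecomposable $X$, the map $P_X\twoheadrightarrow L_X\hookrightarrow P_{\nu X}$ gives an Auslander-Reiten triangle $\tau X\to\theta X\to X\to\nu X$ (cf.\ \cite[I.4]{Ha}). Thus there is an exact sequence
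\begin{equation}\label{eq:AR}
0\to L_{\Sigma^{-1}X}\to P_{\tau X}\to P_{\theta X}\to P_X\to L_X\to0.
\end{equation}

We regard $\theta$ and $\tau$ as operators on the real vector space with basis the indecomposable objects. Make this basis orthogonal, with $\langle X,X\rangle=\dim_\kk\End(X)/J$. Then $\tau$ is an isometry commuting with $\theta$, and
\[\langle Y,\theta X\rangle=\dim_\kk(J/J^2)(Y,X)=\langle\theta\tau^{-1}Y,X\rangle.\]
Hence $\theta^*=\tau^{-1}\theta$, and $\theta$ is a normal operator. The \textit{separated graph} of $\mc C$ is the valued graph with adjacency operator $\left(\begin{smallmatrix}0&\theta\\\theta^*&0\end{smallmatrix}\right)$. It has two vertices $(X,0)$ and $(X,1)$ for each indecomposable $X$, and $(Y,0)$ is joined to $(X,1)$ when there is an irreducible map $Y\to X$. The following facts are standard.

\begin{lem}\label{lem:graph}
Let $X\in\mc C$ be indecomposable.
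\begin{enumerate}[label=(\roman*)]
\item $\ell(\theta X)=2\ell(X)-2$.
\item The components of the separated graph are Dynkin diagrams, and those belonging to one block of $\Gamma$ are isomorphic. If $h$ is the largest Coxeter number of a component, then $\|\theta\|=2\cos(\pi/h)$.
\item If $\theta X\neq0$, then the multiplicity of $L_Y$ in $J^2P_X/J^3P_X$ is the coefficient of $Y$ in $\theta^2X-\tau X$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:AR}, since $\ell(\tau X)=\ell(X)$. It shows that $\ell$ is a strictly subadditive function on the separated graph, whose components are therefore Dynkin \cite{HPR}. The largest adjacency eigenvalue of a Dynkin diagram with Coxeter number $h$ is $2\cos(\pi/h)$. The rule $(Y,0)\mapsto(Y,1)$, $(X,1)\mapsto(\tau X,0)$ is an automorphism of the valued graph, which gives the assertion about blocks. For (iii), $JP_X$ is the cokernel of $P_{\tau X}\to P_{\theta X}$. This map lies in $J$ but not in $J^2$, so its image in $JP_{\theta X}/J^2P_{\theta X}$ is one copy of $L_{\tau X}$.
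\end{proof}

\begin{defi}\label{def:h}
If $R$ has finite CM type, the \textit{Coxeter number} $h(f)$ is the number $h$ of Lemma \ref{lem:graph} for $\mc C=\sMCM(R)$. Otherwise $h(f)=\infty$. If $S$ is not complete, $h(f)$ is computed over $\widehat S$.
\end{defi}

For the rest of the section, the notation above refers to $\mc T=\sMCM(R)$, and $h=h(f)$. When $h$ is finite, Lemma \ref{lem:graph} shows that $h=2$ if and only if $J=0$, and $h\le3$ if and only if $J^2=0$. We will also use Auslander duality \cite[Chapter 3]{Yo}: if $E\in\mc T$ is locally free on the punctured spectrum, then
\begin{equation}\label{eq:duality}
\Hom_{\mc T}(W,\Sigma^{\dim R-1}E)\cong\Hom_{\mc T}(E,W)^\vee
\end{equation}
naturally in $W\in\mc T$, where $(-)^\vee$ is the Matlis dual.

Let $\Rep_n(\mc T)$ be the category of diagrams $N_1\leftarrow N_2\leftarrow\dots\leftarrow N_n$ in $\mc T$. Extension by zero embeds it in $\Rep_{n+1}(\mc T)$. The \textit{interval} $N[a,b]$ is the diagram with $N$ in positions $a,\dots,b$, joined by identity maps, and zero elsewhere. The next lemma is a variant of \cite[Theorem A]{GKKP}. It does not require finite CM type.

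\begin{lem}\label{lem:Phi}
Let $\Phi\colon\MF\to\Rep_{d-1}(\mc T)$ send a factorization to the diagram of natural surjections between the modules $N_i=\cok(\phi_1\cdots\phi_i)$. Then $\Phi$ is full and essentially surjective. It induces a bijection from the isomorphism classes of non-trivial indecomposable factorizations to those of indecomposable diagrams.
\end{lem}

\begin{proof}
View a factorization as a chain of free modules $fF_1\subseteq F_d\subseteq\dots\subseteq F_1$, so that $N_i=F_1/F_{i+1}$. Given a diagram in $\mc T$, lift its maps to $\MCM(R)$ and add free summands to $N_2,N_3,\dots$ in turn to make them surjective. Choose a free $S$-module $F_1$ mapping onto $N_{d-1}$. The kernels of the maps $F_1\to N_i$ are free, and they form the required chain.

Given a morphism $\Phi X\to\Phi X'$, choose representatives $g_i\colon N_i\to N_i'$. The difference of the two composites $N_{i+1}\to N_i'$ factors through a free $R$-module, so it lifts along $N'_{i+1}\twoheadrightarrow N_i'$ to a stably zero map. Correcting $g_2,g_3,\dots$ in turn, we may assume that all squares commute. Any lift $F_1\to F_1'$ of $g_{d-1}$ then respects the chains. So $\Phi$ is full.

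If $\Phi X=0$, then $F_1/fF_1\to N_{d-1}\to\dots\to N_1$ is a sequence of split surjections of free $R$-modules. Lifting a basis adapted to it shows that $X$ is a sum of trivial factorizations. Conversely, $\Phi$ kills the trivial factorizations. The last assertion follows from fullness, because indecomposable objects have local endomorphism rings.
\end{proof}

If $(\phi,\psi)$ is a $2$-fold factorization, then $(\cok\phi)[a,b]$ is the image under $\Phi$ of
\begin{equation}\label{eq:interval}
(1,\dots,1,\phi,1,\dots,1,\psi,1,\dots,1),
\end{equation}
with $\phi$ in position $a$ and $\psi$ in position $b+1$. In the next three propositions we assume that $h<\infty$.

\begin{prop}\label{prop:necessary}
If $\Rep_2(\mc T)$ has finite type, then $h\le5$. If $\Rep_3(\mc T)$ has finite type, then $h\le3$.
\end{prop}

\begin{proof}
We use the theorem of Dlab and Ringel \cite{DR} that a $\kk$-species of finite representation type has positive definite quadratic form.

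Consider the objects of $\Rep_2(\mc T)$ whose map lies in $J^2$. This class is closed under summands. Reduction modulo $J^3$ is an additive, essentially surjective functor from it to the category of matrices over the $\Gamma/J$-bimodule $J^2/J^3$. Such matrices are the representations of a species with quadratic form
\[|v|^2+|v'|^2-\langle v',\theta_2v\rangle.\]
Here $\theta_2X=\theta^2X-\tau X=\tau(\theta^*\theta-1)X$ if $\theta X\ne0$, and $\theta_2X=0$ otherwise. Suppose that $h\ge6$, and let $v$ be an eigenvector of $\theta^*\theta$ with eigenvalue $\|\theta\|^2\ge3$. It is orthogonal to $\ker\theta$, so $|\theta_2v|\ge2|v|$. The form is then not positive at $v'=\theta_2v/2$. Hence $\Rep_2(\mc T)$ has infinite type.

Similarly, take the objects of $\Rep_3(\mc T)$ with both maps in $J$, and reduce modulo $J^2$. The resulting species has quadratic form
\[|v_1|^2+|v_2|^2+|v_3|^2-\langle v_1,\theta v_2\rangle-\langle v_2,\theta v_3\rangle.\]
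Its value at $(\theta v/2,\,v,\,\theta^*v/2)$ is $|v|^2-|\theta v|^2/2$. If $h\ge4$, then $\|\theta\|^2\ge2$, and the form is not positive definite.
\end{proof}

\begin{prop}\label{prop:five}
If $h\le5$, then $\Rep_2(\mc T)$ has finite type.
\end{prop}

\begin{proof}
An object of $\Rep_2(\mc T)$ is a map of projective $\Gamma$-modules. It is a direct sum of a minimal presentation, an identity map, and a map to zero. It thus suffices to show that each block of $\Gamma$ is representation-finite. The Dynkin type of a block is $A_1$, $A_2$, $A_3$, $B_2$ or $A_4$. Solving the equations of Lemma \ref{lem:graph}(i) gives the respective values of $\ell$:
\[(1),\qquad(2,2),\qquad(3,4,3),\qquad(3,4),\qquad(4,6,6,4).\]
In types $A_3$ and $B_2$, the value $4$ occurs where $\theta X$ has two summands. So in the first four cases $J^2P_X$ has length at most one and lies in the socle. As $\Gamma$ is self-injective, every non-projective indecomposable module in the block is then killed by $J^2$. An Artin algebra with radical square zero and Dynkin separated graph is representation-finite \cite[Theorem X.2.6]{ARS}. This settles these cases.

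Now take a block of type $A_4$. Call an indecomposable $X$ \textit{outer} if $\ell(X)=4$ and \textit{inner} if $\ell(X)=6$, and use the same words for $L_X$. Autoequivalences preserve these classes. If $X$ is outer, then $\theta X$ is indecomposable and inner. If $X$ is inner, then $\theta X$ has one summand of each kind. By Lemma \ref{lem:graph}(iii), for inner $X$ the radical layers of $P_X$ have lengths $1,2,2,1$. Four of the composition factors are inner and two are outer.

We need the following observation.
\begin{quote}
$(*)$\quad If $Y\to Z$ is an irreducible map between inner objects, then $\cok(P_Y\to P_Z)$ is uniserial of length two with outer socle.
\end{quote}
Indeed, the map is a component of the Auslander-Reiten triangle $\tau Z\to Y\oplus O'\to Z$, with $O'$ outer. The irreducible map $\tau Z\to O'$ generates $JP_{O'}$. So the image of $JP_{O'}$ in $P_Z$ lies in the image of $P_Y$, and $(*)$ follows.

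Fix an inner $X$, and write $\theta X=O\oplus I$ with $O$ outer and $I$ inner. Then $\theta O=\tau X$. By \eqref{eq:AR}, the module $H=JP_X/\soc P_X$ is the quotient of $P_O/J^2P_O\oplus P_I/J^2P_I$ by a copy of $L_{\tau X}$ which projects non-trivially to both summands. Hence both summands embed in $H$, and there is an exact sequence
\begin{equation}\label{eq:heart}
0\to U\to H\to V\to0,\qquad U=P_O/J^2P_O,\quad V=\cok(P_{\tau X}\to P_I).
\end{equation}
The module $H$ is indecomposable. Otherwise $H=H_1\oplus H_2$ with tops $L_O$ and $L_I$. The submodule $P_I/J^2P_I$ lies in $H_2+JH$ and has radical $JH$. Since $J^2H=0$, this gives $JH_2=JH$. But $U\subseteq H_1+JH$ gives $JH_1\ne0$, a contradiction.

Next, $\DTr V$ is the kernel of the map $P_{\nu\tau X}\to P_{\nu I}$, which comes from an irreducible map between inner objects. By $(*)$ and a count of composition factors, this kernel has one inner and one outer factor. Its socle is $L_{\tau X}$, so it is $P_Y/J^2P_Y$ for an outer $Y$ with $\theta Y=\tau X$. Such a $Y$ is a summand of $\theta X$. Thus $Y=O$ and $\DTr V\cong U$. As $\End(V)$ is a division ring, the non-split sequence \eqref{eq:heart} is almost split \cite[Corollary V.2.4]{ARS}. We also have the standard almost split sequence
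\[0\to JP_X\to P_X\oplus H\to P_X/\soc P_X\to0.\]
So in the stable Auslander-Reiten quiver of $\Gamma$, the vertex $H$ has two successors, of lengths $2$ and $5$, each of which has $H$ as its only predecessor. This cannot happen in a component of tree class $A_\infty$.

By \eqref{eq:AR}, $\Omega^3$ permutes the non-projective simple modules. Since $\DTr\cong\Omega^2\nu$, the cosyzygy $P_X/\soc P_X$ of a simple module is $\DTr$-periodic. Over any Artin algebra, a stable component containing a periodic module either has tree class $A_\infty$ or is finite of Dynkin tree class \cite{HPR}. So the component of $H$ is finite. A connected Artin algebra with a finite Auslander-Reiten component is representation-finite \cite[Theorem VI.1.4]{ARS}.
\end{proof}

\begin{prop}\label{prop:three}
If $h=3$, then $\Rep_n(\mc T)$ has finite type if and only if $n\le4$.
\end{prop}

\begin{proof}
We first replace $S$ by the completion $S'$ of its strict henselization. By Corollary \ref{cor:MFchange} and Lemma \ref{lem:Phi}, this does not affect finiteness. By the proof of Corollary \ref{cor:CMchange}, it replaces $\Gamma$ and $J$ by $\Gamma\otimes_SS'$ and $J\otimes_SS'$, so the condition $J^2=0\ne J$ persists. Thus we may assume that $\kk$ is separably closed. Over a semisimple block, every diagram is a sum of intervals. It remains to consider a block $\mc B$ of type $A_2$.

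\textit{Step 1. Whether $\Rep_n(\mc B)$ has finite type depends only on $\mc B/J$ and the bimodule $J$ over it.} Every diagram over $\mc B/J$ is a sum of intervals. So every diagram over $\mc B$ is isomorphic to one with maps $e_i+\rho_i\colon N_{i+1}\to N_i$, where $(N,e)$ is a sum of intervals and $\rho_i\in J$. Any morphism between sums of intervals over $\mc B/J$ lifts to $\mc B$. Since $J^2=0$, the diagrams $(N,e+\rho)$ and $(N',e'+\rho')$ are isomorphic exactly when there are an isomorphism $\bar g\colon(N,e)\to(N',e')$ over $\mc B/J$ and maps $\eta_i\in J$ with
\[\bar g_i\rho_i-\rho_i'\bar g_{i+1}=e_i'\eta_{i+1}-\eta_ie_i.\]
This describes the isomorphism classes and their direct sums in terms of $\mc B/J$ and $J$.

\textit{Step 2. Reduction to two examples.} The operator $\theta$ permutes the indecomposables of $\mc B$ cyclically, and $\theta^2=\tau$. The socle of $P_{\tau X}$ is $L_{\theta\tau X}$, so \eqref{eq:AR} gives $\theta^3=\Sigma^{-1}$ and $\theta^6=1$. By \eqref{eq:duality}, $\tau$ is a power of $\Sigma$, so $\theta^4=1$. Hence $\theta^2=1$, and $\mc B$ has one or two indecomposables.

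Since $\kk$ is separably closed, the division algebras $\End(X)/J$ are purely inseparable field extensions of $\kk$. The bimodules $J(\theta X,X)$ are one-dimensional on both sides, so they define $\kk$-isomorphisms between these fields. Such isomorphisms are unique. We may therefore identify the fields with a single field $K$ that acts centrally on $J$. Thus the data of Step 1 are those of $K[\epsilon]/(\epsilon^2)$, or those of the oriented $2$-cycle over $K$ with radical square zero.

The first algebra is $\Gamma$ for $f_1=x^2+y^3\in K[[x,y]]$, whose only non-free indecomposable MCM module is the normalization. The second is $\Gamma$ for $f_2=y^3\in K[[y]]$. By Step 1 and Lemma \ref{lem:Phi}, it suffices to show that $f_1$ and $f_2$ have finite $5$-MF type and infinite $6$-MF type.

\textit{Step 3. The two examples.} Prime fields are perfect, so Corollary \ref{cor:MFchange} lets us replace $K$ by its prime field and then by the algebraic closure of that field. The singularities $f_i+z^5$ are of type $E_8$, and they have finite CM type in every characteristic \cite{GK}. By Proposition \ref{prop:transfer}(i), $f_i$ has finite $5$-MF type. Lemma \ref{lem:BGS}, with $u=y$ and $v=z$, shows that $f_i+tz^6$ defines a ring of infinite CM type. By Theorem \ref{A}, $f_i$ has infinite $6$-MF type.
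\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Corollary \ref{cor:MFchange} we may assume that $S$ is complete. By Lemma \ref{lem:Phi} we must decide when $\Rep_{d-1}(\mc T)$ has finite type. If $h=\infty$, it never does. If $h=2$, it always does, since every diagram is a sum of intervals. Propositions \ref{prop:necessary}--\ref{prop:three} give the remaining conditions: $d\le5$ for $h=3$, $d\le3$ for $h=4,5$, and $d=2$ for $6\le h<\infty$. These are the solutions of $1/h+1/d>1/2$.
\end{proof}

\section{The ordinary branched cover}\label{sec:ordinary}

For $R^\sharp$, it is enough that the stabilizers of the shift have order prime to $p$. The integer $d$ itself need not be.

\begin{lem}\label{lem:free}
Let $S$ be complete and let $f$ have finite $d$-MF type. Suppose that $p$ is an odd prime dividing $d$ and that $(p,d)\ne(3,3)$. Then $T^{d/p}X\not\cong X$ for every non-trivial indecomposable $X\in\MF$.
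\end{lem}

\begin{proof}
A non-trivial indecomposable factorization of the form \eqref{eq:interval} has exactly two non-invertible factors. A rotation of odd order $p$ preserves no two-element subset of $\Z/d$, so the lemma holds for such factorizations. If $h(f)=2$, there are no others, by Lemma \ref{lem:Phi}.

If $h(f)\ge3$, then $d\le5$ by Theorem \ref{C}, and so $p=d=5$. Suppose that $TX\cong X$. Apply Lemma \ref{lem:graph}(ii) to the stable category of $\MF$. It shows that each vertex of its Auslander-Reiten quiver has at most three predecessors and at most three successors. As $T^5=1$, the shift fixes every neighbor of a fixed vertex. It therefore fixes the whole component of $X$.

Write $\Phi X=(N_i)$. Let $i$ be least with $N_i\ne0$, and let $N$ be an indecomposable summand of $N_i$. There is a non-zero morphism $N[i,i]\to\Phi X$. By Lemma \ref{lem:Phi}, it lifts to a stably non-zero morphism $Y\to X$, with $Y$ indecomposable of the form \eqref{eq:interval}. The radical of the stable category is nilpotent, so $Y$ lies in the component of $X$. Thus $TY\cong Y$, contrary to the first paragraph.
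\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Corollaries \ref{cor:CMchange} and \ref{cor:MFchange}, we may assume that $S$ is complete. The first assertion is then Proposition \ref{prop:transfer}(i).

Suppose that $f$ has finite $d$-MF type and that $(p,d)$ is not excluded. Choose $M$ and $\Lambda$ as in \eqref{eq:Lambda}, and consider case (c) of Proposition \ref{prop:transfer}. The ideal $\Gamma'J$ is again nilpotent, and
\[\Lambda'=\Gamma'/\Gamma'J=\Lambda/(t-1)=\bigoplus_{i=0}^{d-1}(\Gamma/J)\xi^i\]
is a crossed product of $\Gamma/J$ by $\Z/d$. We must show that its radical $\mathfrak r$ is zero.

The primitive central idempotents $e$ of $\Gamma/J$ correspond to the non-trivial indecomposable factorizations, and $\Z/d$ permutes them by the shift. The stabilizer of $e$ has order invertible in $\kk$. This is clear if $p\nmid d$, and it is Lemma \ref{lem:free} otherwise. The ring $e\Lambda'e$ is a crossed product of a simple artinian ring by this stabilizer, so it is semisimple by Maschke's theorem. Thus $e\mathfrak re=0$. If $e'=\xi^ie\xi^{-i}$, then $e\mathfrak re'=e\mathfrak re\xi^{-i}=0$. If $e'$ lies in another orbit, then $e\Lambda'e'=0$. Hence $\mathfrak r=0$, and $R^\sharp$ has finite CM type.

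For an excluded pair $(p,d)$, take $f=y^p\in\overline{\mathbb F}_p[[y]]$. The stable Auslander-Reiten quiver of $R$ has type $A_{p-1}$, so $h(f)=p$, and $f$ has finite $d$-MF type by Theorem \ref{C}. But $f+z^d=(y+z^{d/p})^p$ lies in the square of $(y+z^{d/p},z^j)$ for every $j\ge1$. So $R^\sharp$ has infinite CM type, by the criterion recalled in the proof of Lemma \ref{lem:BGS}.
\end{proof}

\section{Normal forms for finite matrix factorization type}\label{sec:forms}

Until Example \ref{ex:imperfect}, we assume that $\kk$ is perfect or $p\ne2$. Put $r=\dim S$. The \textit{radical} of a quadratic form $q$ over $\kk$ is the subspace of vectors $v$ such that $q(v+w)=q(w)$ for all $w$. We call $q$ \textit{nondegenerate} if its radical is zero. A bar denotes reduction modulo $\n$.

\begin{defi}\label{def:A}
The element $f$ is of \textit{type $A_1$} if its class in $\n^2/\n^3$ is a nondegenerate quadratic form. For $m\ge3$, we say that $f$ has \textit{shape $m$} if there is a regular system of parameters $y,x_2,\dots,x_r$ with
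\[f=Q(x)+y^{\lceil m/2\rceil}L(x)+ay^m.\]
Here $a\in S$, $L$ is a linear form over $S$, and $Q$ is a quadratic form over $S$ with $\bar Q$ nondegenerate. We say that $f$ is of \textit{type $A_{m-1}$} if, in addition,
\begin{enumerate}[label=(\roman*)]
\item $m$ is odd and $a$ is a unit, or
\item $m$ is even and the quadratic form $\bar Q(x)+Y\bar L(x)+\bar aY^2$ is nondegenerate.
\end{enumerate}
\end{defi}

Call a $\Z/2$-graded algebra $C$ \textit{graded-semisimple} if the ring $\left(\begin{smallmatrix}C^0&C^1\\C^1&C^0\end{smallmatrix}\right)$ is semisimple. Under our hypothesis on $\kk$, the Clifford algebra of a nondegenerate form is graded-semisimple. Indeed, $C^0$ is separable \cite[\S11]{EKM}, and the matrix ring is $M_2(C^0)$, or $\kk\times\kk$ if there are no variables.

For $I=\n$, the following computation is well known; see \cite{BEH,Dy}.

\begin{lem}\label{lem:Clifford}
Let $I=(g_1,\dots,g_r)$ be generated by a regular sequence, and let $f=Q(g_1,\dots,g_r)$ for a quadratic form $Q$ over $S$. Put $D=S/I$. Then
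\[\End^*(D)=\Hom_{\mc T}(D,D)\oplus\Hom_{\mc T}(D,\Sigma D)\]
is the Clifford algebra of $-Q$ over $D$. Up to sign, its $l$th generator is the class in $\Ext_R^1(D,D)=\Hom_S(I,D)$ which sends $g_l$ to $1$ and the other $g_j$ to $0$.
\end{lem}

\begin{proof}
Write $Q(g)=\sum a_{ij}g_ig_j$. On the exterior algebra $K=\bigwedge S^r$, let $\lambda_i$ and $\partial_i$ be the standard multiplication and contraction operators. Put $\delta=\sum g_i\partial_i+\sum a_{ij}g_j\lambda_i$. Then $\delta^2=f$, and $(K,\delta)$ is the periodic part of the Tate resolution of $D$ over $R$ \cite[\S7]{Ei}. So $\End^*(D)$ is the cohomology of $\End_S(K)$, and it is killed by $I$. The entries of $\delta$ lie in $I$, so composition with the augmentation $\epsilon\colon K\to D$ identifies this cohomology with $\Hom_S(K,D)$.

The operators $\eta_l=\partial_l-\sum_ja_{lj}\lambda_j$ anticommute with $\delta$. They satisfy $\eta_l^2=-a_{ll}$ and $\eta_l\eta_j+\eta_j\eta_l=-(a_{lj}+a_{jl})$. For $l_1<\dots<l_s$, the map $\epsilon\eta_{l_1}\cdots\eta_{l_s}$ equals $\epsilon\partial_{l_1}\cdots\partial_{l_s}$ plus terms with fewer contractions. These maps therefore form a $D$-basis of $\Hom_S(K,D)$. Finally, $\epsilon\eta_l=\epsilon\partial_l$ represents the stated extension class.
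\end{proof}

\begin{prop}\label{prop:typeA}
If $f$ is of type $A_{m-1}$, where $m\ge2$, then $h(f)=m$.
\end{prop}

\begin{proof}
We may assume that $S$ is complete. For $m=2$, choose any regular system of parameters $y,x_2,\dots,x_r$. For $0\le i\le m$, let $D_i$ be the $R$-module $S/(x,y^i)$, and put $E_i=D_i\oplus\Sigma D_i\in\mc T$. We will compute $\theta E_i$.

Let $1\le i\le m/2$. Then $f$ is a quadratic form in $y^i,x_2,\dots,x_r$. By Lemma \ref{lem:Clifford}, $C=\End^*(D_i)$ is a Clifford algebra, free over $D_i$. Let $\eta$ be the generator dual to $y^i$. We define $w\in C$ in two cases.

If $i<m/2$, then $C/yC$ is the graded tensor product of the Clifford algebra of $-\bar Q$ with the exterior algebra on $\eta$. Put $w=y^{i-1}\eta$. Its left and right annihilators both equal $(y,\eta)$. Up to sign, $w$ is the class of the extension
\[0\to D_i\xrightarrow{(1,y)}D_{i-1}\oplus D_{i+1}\to D_i\to0.\]

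If $i=m/2$, then $C/yC$ is the Clifford algebra of a nondegenerate form. Put $w=y^{i-1}$. Its annihilators equal $(y)$, and its cone is $D_{i-1}\oplus\Sigma D_{i-1}$. Indeed, the complex $D_i\xrightarrow{w}D_i$ receives a map from its kernel $D_{i-1}$, and one from the complex $D_i\xrightarrow{y^{i-1}}D_{2i-1}$, which resolves its cokernel. Their sum is a quasi-isomorphism.

In both cases the annihilator of $w$ is nilpotent, with graded-semisimple quotient. So $w$ induces an endomorphism $w_i$ of $E_i$ whose left and right annihilators equal $\rad\End(E_i)$. It fits in a triangle
\[E_i\xrightarrow{\alpha}Y_i\xrightarrow{\beta}E_i\xrightarrow{w_i}E_i,\qquad
Y_i=\begin{cases}E_{i-1}\oplus E_{i+1}&\text{if }i<m/2,\\E_{i-1}\oplus E_{i-1}&\text{if }i=m/2.\end{cases}\]
For every $s\colon E_i\to Y_i$ we have $w_i\beta s=0$, so $\beta$ is a radical morphism. In the same way, $\alpha$ is radical. Now let $b\colon W\to E_i$ be any radical morphism. Then $w_ibs=0$ for all $s\colon E_i\to W$. Since $\Sigma E_i\cong E_i$, the duality \eqref{eq:duality} gives $w_ib=0$. So $b$ factors through $\beta$.

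If $m$ is odd, then $D_m=R/(x)$ has finite projective dimension. It is an extension of $D_{(m+1)/2}$ by $D_{(m-1)/2}$, so $E_{(m+1)/2}\cong E_{(m-1)/2}$. Thus, for either parity of $m$, all the $Y_i$ lie in $\add N$, where $N=\bigoplus_{1\le i\le m/2}E_i$.

Suppose that an indecomposable $W\in\mc T$ is not in $\add N$. Then all maps $W\to N$ are radical, and so $\Hom(W,N)=\rad\End(N)\cdot\Hom(W,N)$. Nakayama's lemma gives $\Hom(W,N)=0$. As $D_1=\kk$, this forces $W$ to be free, a contradiction. Hence $\mc T=\add N$, and $\theta E_i=Y_i$.

Put $v_i=E_{\min(i,m-i)}$. Then $v_0=v_m=0$ and $\theta v_i=v_{i-1}+v_{i+1}$ for $0<i<m$. So $\sum_i\sin(i\pi/m)v_i$ is an eigenvector of $\theta$ with eigenvalue $2\cos(\pi/m)$, and all its coordinates are positive. Since $\theta$ has non-negative entries, this eigenvalue is its spectral radius. Since $\theta$ is normal, it equals $\|\theta\|$. Therefore $h(f)=m$.
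\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Theorem \ref{C} and Proposition \ref{prop:typeA}, it suffices to show that an element $f$ of finite $3$-MF type is of type $A_{m-1}$ for some $m$. Let $q$ be the class of $f$ in $\n^2/\n^3$, and let $c$ be the dimension of its radical.

We claim that $c\le1$. For this claim we may complete $S$. By Lemma \ref{lem:Clifford}, $C=\End^*(\kk)$ is the graded tensor product of a Clifford algebra with $\bigwedge\kk^c$. The $\Z/2$-graded $C$-modules are the modules over $\End_{\mc T}(\kk\oplus\Sigma\kk)$. Their presentations are objects of $\Rep_2(\mc T)$, so only finitely many of them are indecomposable. Every graded $\bigwedge\kk^c$-module is a summand of the restriction of the $C$-module it induces. Hence $\bigwedge\kk^c$ also has only finitely many indecomposable graded modules. These include the indecomposable representations of the quiver with two vertices and $c$ parallel arrows, so $c\le1$.

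If $c=0$, then $f$ is of type $A_1$. If $c=1$, choose parameters in which $q$ is a nondegenerate form in $x_2,\dots,x_r$. Since $\n^3\subseteq\n(x)^2+y^2(x)+(y^3)$, the element $f$ has shape $3$.

Suppose that $f$ has shape $m$ but is not of type $A_{m-1}$. We show that it has shape $m+1$. If $m$ is odd, then $a\in\n$, so $ay^m\in y^m(x)+(y^{m+1})$, which suffices. Let $m=2j$. The form $\bar Q+Y\bar L+\bar aY^2$ has a non-zero radical vector. As $\bar Q$ is nondegenerate, we may take this vector to be $(Y,x)=(1,\bar b)$. After replacing each $x_i$ by $x_i-b_iy^j$, we have $\bar L=0$ and $\bar a=0$. Then
\[y^jL(x)+ay^m\in\n(x)^2+y^{j+1}(x)+(y^{m+1}),\]
and again $f$ has shape $m+1$.

Finally, $f$ cannot have shape $6$. If it did, then $f+tz^3\in(x,y^3)^2+(z^3)$. By Lemma \ref{lem:BGS}, the generic $3$-fold cover would have infinite CM type, contrary to Theorem \ref{A}. So $f$ is of type $A_{m-1}$ for some $m\le5$.
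\end{proof}

\begin{example}
Let $S=\Z[x]_{(p,x)}$ and $f=x^2+p^2$. For odd $p$, the element $f$ is of type $A_1$, so it has finite $d$-MF type for all $d$. For $p=2$ we have $f=(x+2)^2-2^2(x+2)+2^3$, which is of type $A_2$. In this case $f$ has finite $d$-MF type exactly when $d\le5$.
\end{example}

The last example shows that the hypothesis on $\kk$ is needed in Theorem \ref{D}.

\begin{example}\label{ex:imperfect}
Let $\kk=\mathbb F_2(a,b)$ and $f=x_0^2+ax_1^2+bx_2^2+abx_3^2\in\kk[[x_0,\dots,x_3]]$. This form is anisotropic, so its radical is zero. Its Clifford algebra is commutative, and the non-zero even element $\eta_0\eta_3+\eta_1\eta_2$ has square zero. By Lemma \ref{lem:Clifford}, $\End_{\mc T}(\kk)$ is not semisimple, so $h(f)\ne2$. By Theorem \ref{C}, $f$ has infinite $d$-MF type for every $d\ge6$.
\end{example}

\end{document}
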